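\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Gauss-Bonnet formula for the finite-distance bending of light
in an arbitrary spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauss-Bonnet formulas for the bending of light between a source and a
receiver at finite distance have required a stationary spacetime and a ray
confined to a plane. We remove both requirements. For any family of observers
in any spacetime, we replace the optical metric by a conformally invariant
connection that transports the direction of every light ray. The bending angle
is then exactly a surface integral of the curvature of this connection plus a
boundary term. The known finite-distance formulas for light are special cases,
and the full three-dimensional scattering angle is recovered in the
asymptotically flat limit. Finally, we treat two problems without asymptotic
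flatness. First, the mean bending rate of rays grazing a convex surface equals
the sum of the Brown-York mass and a Komar-type mass, times $4\pi$ over the
area. Under energy conditions it is nonnegative on convex equipotential
surfaces, with no symmetry assumed. Second, in the McVittie spacetime the angle
for comoving observers equals the Schwarzschild one to all orders if the Hubble
rate is constant, and exceeds it if the Hubble rate decreases.
\end{abstract}

\maketitle

\section{Introduction}

The bending angle of light is the basic quantity of gravitational lensing.
Its textbook definition compares the directions of a ray at past and future
infinity. However, real sources and receivers are at finite distance, real
lenses have no exact symmetry, and the universe around them expands.

A geometrical approach began with Gibbons and Werner \cite{GW}, who wrote the
asymptotic angle as an integral of the Gaussian curvature $K$ of the optical
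metric. Ishihara, Suzuki, Ono, Kitamura and Asada \cite{Ishihara} extended it
to a source $S$ and a receiver $R$ at finite distance. For static, spherically
symmetric and asymptotically flat spacetimes they showed that
\begin{equation}
\Psi_R-\Psi_S+\phi_{RS}=-\iint K\,dS .
\label{ISOKA}
\end{equation}
Here $\Psi$ is the angle between the ray and the outward radial direction,
$\phi_{RS}$ is the longitude swept by the ray, and the domain lies between the
ray and infinity. They left open the non-asymptotically flat case and the case
of a varying Hubble rate.

Equation (\ref{ISOKA}) has since been generalized several times.
Ishihara et al.\ \cite{Strong} treated rays with loops;
Ono, Ishihara and Asada \cite{Ono} treated equatorial rays in stationary
axisymmetric spacetimes, following the asymptotic treatment by
Werner \cite{Werner};
Takizawa, Ono and Asada \cite{Takizawa} removed asymptotic flatness in the
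spherical case;
Huang, Cao and Lu \cite{Huang} removed it in the equatorial axisymmetric case;
and Pantig and \"Ovg\"un \cite{Pantig} recently reformulated the spherical case
with a reference geometry.
These works, and all the Gauss-Bonnet formulas of this kind known to us, use a
timelike Killing vector to obtain an optical metric and a totally geodesic
plane to carry the ray.

The purpose of this paper is to prove a formula that needs neither. It is
Eq.~(\ref{main}) below. It holds for any ray, in any spacetime and for any
observers, with no field equation and no weak-field approximation. We use it to
relate the bending of light to quasi-local mass, Eq.~(\ref{mean}), and to solve
the problem of a varying Hubble rate in the McVittie spacetime,
Eq.~(\ref{compare}).

We borrow three ideas. First, Jonsson \cite{Jonsson} studied the direction of a
photon relative to general observers, together with spatial transport laws, and
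Jonsson and Westman \cite{JW} extended optical geometry to shear-free,
hypersurface-orthogonal observers. Our connection is a version of their ideas
that is linear in the direction of transport and allows both shear and
rotation. Second, the radial gauge that we use to integrate the curvature is
familiar from the non-Abelian Stokes theorem \cite{Stokes}. Third, comparing a
surface with its isometric image in Euclidean space is the idea of Brown and
York \cite{BY}.

Units are such that $G=c=1$, the signature is $(-+++)$, and all fields are
smooth.

\section{Light propagation, optical connection and Gauss-Bonnet theorem}

\subsection{Spacetime and observers}

We consider an oriented spacetime with metric $g$ and Levi-Civita connection
$\nabla$. Let $U$ be any future-directed unit timelike vector field. Its
integral curves are the observers, and the source and the receiver are two of
them. Vectors orthogonal to $U$ are called spatial. We write $h$ for the
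projection onto them, and $X\cdot Y$ and $X\times Y$ for their products. The
acceleration $\dot U$, expansion $\theta$, shear $\sigma$ and angular velocity
$\Omega$ of the observers are defined by
\begin{equation}
\dot U=\nabla_UU,\qquad
\nabla_XU=\tfrac13\theta X+\sigma X+\Omega\times X
\quad(X\ \mbox{spatial}),
\label{kin}
\end{equation}
where $\sigma$ is symmetric and trace-free.

A future-directed null curve has a parameter $\tau$ for which its tangent is
$U+e$, where the unit spatial vector $e$ is the direction measured by the
observers. The vector $\nabla_{U+e}(U+e)$ is orthogonal to $U+e$. Hence the
curve is a light ray if and only if the spatial part of this vector orthogonal
to $e$ vanishes. By Eq.~(\ref{kin}), this condition reads
\begin{equation}
h\nabla_{U+e}\,e=-P_e\,(\dot U+\sigma e+\Omega\times e),
\label{direction}
\end{equation}
where $P_e$ projects spatial vectors orthogonally to $e$ (see also
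\cite{Jonsson}).

\subsection{Optical connection}

For any vector $X$ and any spatial vector field $Y$, let us define
\begin{equation}
D_XY\equiv h\nabla_XY+g(X,Y)\,\dot U-(\dot U\cdot Y)\,hX
-g(U,X)\,(\sigma Y+\Omega\times Y).
\label{D}
\end{equation}
This is a linear connection on the bundle of spatial vectors. We call it the
optical connection. It has four properties.

(a) \emph{A null curve is a light ray if and only if $D_{U+e}\,e$ is
proportional to $e$.} Indeed,
$D_{U+e}\,e=h\nabla_{U+e}\,e+P_e\dot U+\sigma e+\Omega\times e$, and its
projection by $P_e$ vanishes exactly when Eq.~(\ref{direction}) holds.

(b) \emph{Transport along spatial curves preserves lengths and angles, and
transport along any curve preserves volumes.} The connection $h\nabla$ is
metric. The terms added to it in Eq.~(\ref{D}) are antisymmetric operators on
$Y$, except for the shear term. That term is trace-free and vanishes for
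spatial $X$.

(c) \emph{$D$ is conformally invariant.} Let $\tilde g=e^{2\lambda}g$,
$\tilde U=e^{-\lambda}U$ and $\tilde Y=e^{-\lambda}Y$. Then
\begin{equation}
h\tilde\nabla_X\tilde Y
=e^{-\lambda}\left[h\nabla_XY+Y(\lambda)\,hX-g(X,Y)\,h\nabla\lambda\right].
\end{equation}
The acceleration becomes $e^{-2\lambda}(\dot U+h\nabla\lambda)$, and the
operators $\sigma$ and $\Omega\times$ are multiplied by $e^{-\lambda}$. The
derivatives of $\lambda$ cancel in Eq.~(\ref{D}), so that
$\tilde D_X\tilde Y=e^{-\lambda}D_XY$.

(d) \emph{Properties (a) and (b) determine $D$ up to a term $c\,hX\times Y$,
where $c$ is a function.} Let $D+B$ be another connection with property (a).
Then $B(U)e+B(e)e$ is proportional to $e$ for every unit $e$. Replacing $e$ by
$-e$ shows that each of the two terms is proportional to $e$. Thus $B(U)$ is a
multiple of the identity, and it vanishes if volumes are preserved. If $B(X)$
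is antisymmetric for spatial $X$, then $B(X)X=0$. The form $Z\cdot B(X)Y$ is
then totally antisymmetric, which gives $B(X)Y=c\,X\times Y$.

The remaining term is a uniform screw motion, and we set $c=0$. The argument
also shows that $\sigma+B(U)$ can be antisymmetric only if $\sigma=0$. Hence,
for shearing observers, no connection with property (a) preserves lengths in
all directions. This is why we work with a connection and not with a metric.

\subsection{Angles}

Let a ray run from $S$ to $R$. We join its points to a reference curve $C$ by
spatial curves, which we call radial curves. More precisely, let
$\Sigma(s,\rho)$, $0\le s,\rho\le1$, be a smooth map into the spacetime such
that $\Sigma(s,0)$ is the ray and $\partial_\rho\Sigma$ is spatial. We put
$C(s)=\Sigma(s,1)$. The map need not be one-to-one or an immersion, so rays
with loops are included.

Let an orthonormal spatial triad $E_1,E_2,E_3$ be given along $C$. Geometrical
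choices of it are made in Secs.~\ref{sec-AF} and \ref{sec-embed}. We carry the
triad to the ray by
\begin{equation}
D_\rho E_i=0 .
\label{gauge}
\end{equation}
It stays orthonormal by property (b). The components
\begin{equation}
n_i(s)\equiv E_i\cdot e
\end{equation}
therefore form a unit vector $n(s)$ in $\mathbb R^3$. The source measures $n_S$
and the receiver measures $n_R$. We define the bending angle by
\begin{equation}
\cos\alpha\equiv n_R\cdot n_S,\qquad 0\le\alpha\le\pi .
\label{alpha}
\end{equation}
This definition involves no coordinates. It uses only the two radial curves
through $S$ and $R$ and the triads at their ends, and not the rest of $\Sigma$.
By property (c), it is unchanged by a conformal rescaling.

\subsection{Gauss-Bonnet theorem}

Let us express $\alpha$ by the curvature of $D$. We introduce the $3\times3$
matrices
\begin{equation}
A_{ij}\equiv E_i\cdot D_sE_j,\qquad
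F_{ij}\equiv E_i\cdot(D_\rho D_s-D_sD_\rho)E_j .
\end{equation}
Thus $F$ is the curvature two-form of $D$ evaluated on
$(\partial_\rho\Sigma,\partial_s\Sigma)$. Since $D_sE_j=\sum_iA_{ij}E_i$,
Eq.~(\ref{gauge}) gives $F=\partial_\rho A$. Writing $A_C(s)=A(s,1)$, we obtain
\begin{equation}
A(s,0)=A_C(s)-\int_0^1F\,d\rho .
\label{AF}
\end{equation}

On the ray, $D_se$ has the components $dn/ds+A(s,0)n$. By property (a) this
vector is proportional to $n$, whereas $dn/ds$ is orthogonal to $n$. Therefore
\begin{equation}
\frac{dn}{ds}=-P_nA(s,0)\,n .
\label{dn}
\end{equation}
Substituting Eq.~(\ref{AF}) and integrating, we find the change of direction,
\begin{equation}
n_R-n_S=\iint_\Sigma P_nF\,n\,d\rho\,ds-\int_CP_nA_C\,n\,ds ,
\label{vector}
\end{equation}
where $n=n(s)$ is held fixed along each radial curve.

Next, let $\vartheta(s)$ be the angle between $n_S$ and $n(s)$. Where
$0<\vartheta<\pi$, we define the unit vector
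\begin{equation}
m(s)\equiv\frac{n(s)\cos\vartheta-n_S}{\sin\vartheta},
\end{equation}
and elsewhere we put $m=0$. This vector is orthogonal to $n(s)$, and it points
along the great circle away from $n_S$. Differentiating
$\cos\vartheta=n_S\cdot n$ gives $d\vartheta/ds=m\cdot dn/ds$ where
$0<\vartheta<\pi$. The function $\vartheta$ is Lipschitz, so its derivative
vanishes almost everywhere on the sets $\vartheta=0$ and $\vartheta=\pi$.
Hence $\alpha=\int m\cdot(dn/ds)\,ds$. Equations (\ref{AF}) and (\ref{dn}) now
give our main result.

\emph{For every light ray in every spacetime, every observer field $U$, every
surface $\Sigma$ as above and every triad on $C$,}
\begin{equation}
\alpha=-\iint_\Sigma{\cal K}\,d\rho\,ds+\int_C\kappa_C\,ds ,
\qquad
{\cal K}\equiv-m\cdot Fn,\quad \kappa_C\equiv-m\cdot A_C\,n .
\label{main}
\end{equation}

No path ordering appears, although the matrices $A$ at different points need
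not commute. The reason is that we transport only the direction of the ray, and
this direction is known along the ray.

Suppose that $n(s)$ stays in the plane of $E_1$ and $E_2$, and let $\epsilon$
be the operator $E_3\times$. Then Eq.~(\ref{main}) also holds with $m$ replaced
by $\epsilon n$ and $\alpha$ replaced by the signed total rotation $\hat\alpha$
of $n$, which may exceed $\pi$. This follows from
$\hat\alpha=\int\epsilon n\cdot(dn/ds)\,ds$.

\section{Calculation of the bending angle}

\subsection{Curvature of the optical connection}

Property (c) makes $D$ simple in the two most common situations.

First, let $U$ be along a timelike Killing vector. We rescale the metric to
$-(dt-\beta)^2+\gamma$, where the optical metric $\gamma$ and the one-form
$\beta$ live on the space of observers. Then $U=\partial_t$ and
$\dot U=\theta=\sigma=0$. Moreover, $d\beta(X,Y)=2\Omega\cdot(X\times Y)$, that
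is, $2\Omega={\rm curl}\,\beta$. For $t$-independent $Y$ we have
$\nabla_UY=\nabla_YU=\Omega\times Y$, while $h\nabla$ in spatial directions is
the Levi-Civita connection $\nabla^\gamma$. Hence
\begin{equation}
D=\nabla^\gamma+2\,(dt-\beta)\,\Omega\times .
\label{Dstat}
\end{equation}
Its curvature, for spatial $X$ and $Y$, is
\begin{equation}
F(X,Y)=R^\gamma(X,Y)-4\,[\Omega\cdot(X\times Y)]\,\Omega\times,\qquad
F(X,U)=2\,(\nabla^\gamma_X\Omega)\times .
\end{equation}
In the static case, $F$ is just the Riemann tensor $R^\gamma$ of the optical
metric.

Second, let $U$ be orthogonal to a family of time slices. We rescale the metric
to $-dt^2+\gamma_t$ and put
$\Theta=\frac12\gamma^{-1}\partial_t\gamma=\sigma+\theta/3$. Then
$D_i=\nabla^\gamma_i$ and $D_t=\partial_t+\Theta+\sigma$. The spatial part of
$F$ is the Riemann tensor of $\gamma_t$ at fixed $t$. The standard formula for
the time derivative of the Christoffel symbols gives the remaining part,
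\begin{equation}
F(\partial_i,\partial_t)^l{}_j
=\nabla^\gamma_i\sigma^l{}_j+\nabla^{\gamma\,l}\Theta_{ij}
-\nabla^\gamma_j\Theta^l{}_i .
\end{equation}

\subsection{Planar case}

Let us recover the known formulas. We consider the equatorial plane of a
stationary, axisymmetric and reflection-symmetric spacetime, on which
$\gamma=d\rho^2+f(\rho)^2d\phi^2$ and $\beta=\beta_\phi(\rho)\,d\phi$. The radial
curves are the lines of constant $t$ and $\phi$, and $C$ lies at a fixed
radius. With the unit radial and angular vectors $e_\rho$ and $e_\phi$, we take
\begin{equation}
E_1=\cos\phi\;e_\rho-\sin\phi\;e_\phi,\qquad
E_2=\sin\phi\;e_\rho+\cos\phi\;e_\phi .
\label{triad}
\end{equation}
This triad satisfies Eq.~(\ref{gauge}). It gives
$n=(\cos(\Psi+\phi),\sin(\Psi+\phi),0)$, so that
\begin{equation}
\hat\alpha=\Psi_R-\Psi_S+\phi_{RS}.
\end{equation}

From $\nabla^\gamma_\phi e_\rho=f'e_\phi$,
$\nabla^\gamma_\phi e_\phi=-f'e_\rho$ and Eq.~(\ref{Dstat}), we have
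\begin{equation}
A\,ds=\left[(f'-1)\,d\phi+2\Omega_3\,(dt-\beta)\right]\epsilon .
\label{Aplanar}
\end{equation}
For $\beta=0$, the relation $f''=-Kf$ shows that ${\cal K}\,d\rho\,ds=K\,dS$.
Thus the integrand of Eq.~(\ref{main}) is the Gaussian curvature itself. In
general, $dt-\beta$ along the ray is the optical length element $d\ell$, and we
obtain
\begin{equation}
\hat\alpha=-\iint K\,dS+(1-f'_C)\,\phi_{RS}-2\int_S^R\Omega_3\,d\ell .
\label{planar}
\end{equation}
This is the formula of Huang, Cao and Lu \cite{Huang} for light, the last term
being the integral of the geodesic curvature of the ray. It reduces to that of
Ono et al.\ \cite{Ono} when $f'_C\to1$, and to Eq.~(\ref{ISOKA}) when also
$\beta=0$.

\subsection{Asymptotically flat case}
\label{sec-AF}

We now drop all symmetry. Suppose that there are coordinates $(t,x)$ for large
$r=|x|$ in which $g_{\mu\nu}-\eta_{\mu\nu}$ and $U^\mu-\delta^\mu_0$ are
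$O(r^{-\delta})$ for some $\delta>0$. We assume that each of the first two
derivatives gains a factor $1/r$, uniformly in $t$. Let $\bar E_i$ be the
Gram-Schmidt orthonormalization of $h\partial_i$. In this triad the
coefficients of $D$ are $O(r^{-1-\delta})$, and its curvature is
$O(r^{-2-\delta})$.

For large $r$ we choose the radial curves to be the spatial curves that project
to $x=r\hat x(s)$, with $|\hat x|=1$. Along them
$\partial_rt=-U_i\hat x^i/U_t$, and differentiation in $s$ gives
$\partial_r\partial_st=O(r^{-1-\delta})\,\partial_st+O(r^{-\delta})$. By
Gronwall's inequality, $\partial_s\Sigma=O(r)$. If $C$ is placed at $r=r_C$
with the triad $\bar E_i$, we therefore have
\begin{equation}
A_C=O(r_C^{-\delta}),\qquad
F(\partial_r\Sigma,\partial_s\Sigma)=O(r^{-1-\delta}).
\end{equation}
The connection coefficients are integrable along the radial curves, so the
transported triads converge uniformly as $r_C\to\infty$. Both terms on the
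right of Eq.~(\ref{AF}) also converge uniformly. Hence Eq.~(\ref{AF}) holds for
the limiting triad with $A_C=0$, and the derivation of Eq.~(\ref{main}) gives
\begin{equation}
\alpha=-\iint_{\Sigma_\infty}{\cal K}\,d\rho\,ds ,
\label{mainAF}
\end{equation}
where $\Sigma_\infty$ extends to infinity and the integral converges
absolutely.

Does $\alpha$ tend to the scattering angle? The coordinate velocity $v=dx/dt$
of a ray obeys $|v|=1+O(r^{-\delta})$ and $dv/dt=O(r^{-1-\delta})$. Hence
$d^2(r^2)/dt^2=2+O(r^{-\delta})$. On a ray that comes from and escapes to
infinity, $r$ thus grows linearly in $|t|$, and $v$ has limits $n_\pm$ as
$t\to\pm\infty$. At distant points the limiting triad differs from $\bar E_i$
by $O(r^{-\delta})$, so $n=v+O(r^{-\delta})$. Therefore $\alpha$ tends to the
angle between $n_-$ and $n_+$ as $S$ and $R$ recede. The ray need not be
planar, and the deflection need not be small.

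\subsection{Rotating lens with arbitrary orientation}

Let us find the finite-distance correction for a stationary lens of mass $M$
and spin vector $J$. We assume
\begin{equation}
\gamma_{ij}=q(r)^2\delta_{ij}+O(r^{-3}),\quad
q=1+\frac{2M}{r}+O(r^{-2}),\quad
\beta=-\frac{2J\times x}{r^3}+O(r^{-3}),
\end{equation}
with each derivative gaining a factor $1/r$. The higher multipoles and the
strong-field region are left free.

The vectors $q^{-1}\partial_i$ are parallel along radial lines for the metric
$q^2\delta_{ij}$. The limiting triad thus differs from $\bar E_i$ by
$O(r^{-3})$, which is within the error of Eq.~(\ref{tail}) below. In the triad
$\bar E_i$, Eqs.~(\ref{dn}) and (\ref{Dstat}) read
\begin{equation}
\frac{dn}{d\ell}=\frac{P_n\nabla q}{q^2}
+n\times\left[\frac{2J}{r^3}-\frac{6(J\cdot x)x}{r^5}\right]+O(r^{-4}),
\qquad
\frac{dx}{d\ell}=\frac nq+O(r^{-3}).
\label{rayJ}
\end{equation}

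Let $L\equiv q\,x\times n$. The terms containing $\nabla q$ cancel in
$dL/d\ell$, leaving $dL/d\ell=O(r^{-2})$. Hence $L=L_\pm+O(1/r)$ on the
outgoing and incoming parts of the ray. It follows that $P_nx=n\times L/q$ is
bounded, $x/r=\pm n+O(1/r)$ and $dr/d\ell=\pm1+O(1/r)$. Equation (\ref{rayJ})
becomes $dn/d\ell=2\,n\times(J-ML)/r^3+O(r^{-4})$. By integration,
\begin{eqnarray}
n_+-n_R&=&\frac{n_+\times(J-ML_+)}{r_R^2}+O(r_R^{-3}),\nonumber\\
n_S-n_-&=&\frac{n_-\times(J-ML_-)}{r_S^2}+O(r_S^{-3}).
\label{tail}
\end{eqnarray}
This extends the corrections found for planar rays in \cite{Strong,Ono} to any
scattered ray, however strongly it is deflected.

To first order in $M$ and $J$, Eq.~(\ref{rayJ}) can be integrated at any
distance along the line $x=b\,\hat b+zn$, with $\hat b\cdot n=0$. Let
$\hat L=\hat b\times n$, and let $J_b,J_n,J_L$ be the components of $J$ along
$\hat b,n,\hat L$. With $\cos\Psi=z/r$, we obtain
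\begin{equation}
n_R-n_S=\left[-\left(\frac{2M}{b}-\frac{2J_L}{b^2}\right)\cos\Psi\;\hat b
+\frac{2J_b(2\cos\Psi-\cos^3\Psi)-2J_n\sin^3\Psi}{b^2}\,\hat L\right]_S^R .
\end{equation}
Coordinate expressions of this type are known in astrometry \cite{Klioner}, and
we give this one as a check. The first term reproduces the equatorial result of
\cite{Ono} at this order. The second is the bending out of the plane, which no
planar formula contains.

\section{Spacetimes without asymptotic flatness}

In this section the observers are orthogonal to time slices, so that
$\dot U=h\nabla\ln N$, where $N$ is the lapse function.

\subsection{Reference triad on a convex surface}
\label{sec-embed}

When there is no flat infinity, the triad on $C$ must be chosen in another way.
Let ${\cal S}$ be a topological sphere in a slice, with positive Gaussian
curvature and outward unit normal $\nu$. By the solution of the Weyl problem
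\cite{Nirenberg}, it has an isometric embedding in $\mathbb R^3$, unique up to
Euclidean isometries. Let $\nu_0$ be the outward normal of the image. We define
a linear isometry $\iota$ from spatial vectors on ${\cal S}$ to $\mathbb R^3$
as the differential of the embedding on tangent vectors, with
$\iota\nu=\nu_0$. The reference triad is the inverse image of the Cartesian
basis under $\iota$.

The observers carry ${\cal S}$ along a world tube, and we place $C$ on this
tube. In a static spacetime the same embedding serves at all times. Otherwise
we take embeddings that vary smoothly with time; nothing in
Eq.~(\ref{mean}) below depends on this choice. In spherical symmetry, a fixed
Cartesian basis gives the triad of Eq.~(\ref{triad}). In Minkowski spacetime
with inertial observers at relative rest, the construction gives $\alpha=0$ for
every ${\cal S}$.

Let $k$ and $k_0$ be the second fundamental forms of ${\cal S}$ and its image,
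positive for round Euclidean spheres. We write $A(X)_{ij}=E_i\cdot D_XE_j$. For
$Y$ and $Z$ tangent to ${\cal S}$, the tangential parts of $h\nabla_ZY$ and
$\partial_Z(\iota Y)$ correspond under $\iota$, because the embedding is
isometric. Their normal parts are $-k(Z,Y)\nu$ and $-k_0(Z,Y)\nu_0$. Since
$\iota D_ZY=\partial_Z(\iota Y)+A(Z)\,\iota Y$, Eq.~(\ref{D}) gives
\begin{equation}
A(Z)\,\iota Y=(k_0-k)(Z,Y)\,\nu_0+(Z\cdot Y)\,\iota\dot U
-(\dot U\cdot Y)\,\iota Z .
\label{AC}
\end{equation}
As $A(Z)$ is antisymmetric, this determines it. Thus the spatial part of the
boundary term in Eq.~(\ref{main}) is fixed by $k_0-k$ and the acceleration.

\subsection{Mean bending and quasi-local mass}

Let us consider a ray tangent to ${\cal S}$ in the direction $e$. Its rate of
bending toward the inside is $w\equiv-\nu_0\cdot dn/d\tau$. Equations
(\ref{dn}) and (\ref{AC}) give
\begin{equation}
w=(k_0-k)(e,e)+\dot U\cdot\nu+\nu_0\cdot A(U)\,n .
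\end{equation}
We average $w$ over the tangent directions, and then over ${\cal S}$, whose
area is $|{\cal S}|$. The last term is odd in $e$ and drops out. The first term
becomes half of a trace. Therefore
\begin{equation}
\langle w\rangle=\frac{4\pi}{|{\cal S}|}\,(M_{\rm BY}+M_{\rm A}),
\label{mean}
\end{equation}
where
\begin{equation}
M_{\rm BY}=\frac1{8\pi}\oint({\rm tr}\,k_0-{\rm tr}\,k)\,dS,\qquad
M_{\rm A}=\frac1{4\pi}\oint\dot U\cdot\nu\,dS .
\end{equation}
Here $M_{\rm BY}$ is the Brown-York mass \cite{BY}. On an equipotential surface
of a static spacetime, $M_{\rm A}$ is the Komar mass divided by $N$.

Equation (\ref{mean}) is exact. It extends to strong fields without symmetry
the familiar division of light bending into a space-curvature half and a
Newtonian half. For a round sphere of areal radius $r_C$ in a static spherical
spacetime, it identifies the boundary term of Eq.~(\ref{planar}) as
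$(M_{\rm BY}+M_{\rm A})\,\phi_{RS}/r_C$.

Is the mean bending inward? We use the following theorem of Shi and Tam
\cite{ShiTam}. Let a compact connected orientable Riemannian three-manifold
have nonnegative scalar curvature, and let its boundary have positive Gaussian
curvature and positive mean curvature. Then $M_{\rm BY}\ge0$, and equality
holds only if the manifold is a domain in $\mathbb R^3$.

Suppose that ${\cal S}$ is the boundary of a compact connected region
${\cal D}$ in a slice, and that the following conditions hold.
\begin{enumerate}
\item[(i)] The slices are maximal, $\theta=0$, near ${\cal D}$. This includes
all static spacetimes.
\item[(ii)] The Einstein and Ricci tensors satisfy $G(U,U)\ge0$ and
${\rm Ric}(U,U)\ge0$ on ${\cal D}$. In general relativity these follow from the
weak and strong energy conditions.
\item[(iii)] ${\cal S}$ has positive mean curvature, and $N$ has a constant
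value $N_{\cal S}$ on it.
\end{enumerate}
The Gauss and Raychaudhuri equations with $\theta=0$ are
\begin{equation}
{}^{(3)}\!R=2G(U,U)+|\sigma|^2,\qquad
\Delta N=N\left[\,|\sigma|^2+{\rm Ric}(U,U)\right].
\end{equation}
The first gives ${}^{(3)}\!R\ge0$, and hence $M_{\rm BY}\ge0$. The second gives
$M_{\rm A}=(4\pi N_{\cal S})^{-1}\int_{\cal D}\Delta N\ge0$. If both masses
vanish, then ${\cal D}$ is Euclidean, $\sigma=0$, and $N$ is harmonic with
constant boundary value, hence constant. The converse is immediate. We have
proved the following statement.

\emph{Under (i)--(iii), $\langle w\rangle\ge4\pi M_{\rm A}/|{\cal S}|\ge0$.
Moreover, $\langle w\rangle=0$ if and only if ${\cal D}$ is a Euclidean domain
with zero extrinsic curvature and constant lapse.}

Condition (ii) cannot be omitted. For static observers in de Sitter spacetime
with Hubble rate $H$, one has $rw=1-(1-H^2r^2)^{-1/2}<0$.

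\subsection{McVittie case}

A mass $M>0$ in a spatially flat universe with scale factor $a(t)$ is described
by \cite{McVittie}
\begin{equation}
ds^2=-N^2dt^2+a^2(1+\mu)^4\left(d\chi^2+\chi^2d\omega^2\right),\qquad
\mu=\frac{M}{2a\chi},\quad N=\frac{1-\mu}{1+\mu},
\end{equation}
where $d\omega^2$ is the metric of the unit sphere. The Hubble rate
$H=\dot a/a$ is an arbitrary function of $t$. Light bending in this spacetime
was studied numerically by Aghili, Bolen and Bombelli \cite{Aghili} and
perturbatively by Piattella \cite{Piattella}. We treat it exactly, for comoving
observers.

Let $r=a\chi(1+\mu)^2$ be the areal radius, and let $l$ be the proper radial
distance in a slice. Direct differentiation gives
\begin{equation}
N=\sqrt{1-2M/r},\qquad \frac{dr}{dl}=N,\qquad U(r)=Hr .
\label{McV}
\end{equation}
At each fixed $t$, the optical metric on the orbital plane is thus
$dr^2/N^4+r^2d\phi^2/N^2$, the same as for Schwarzschild. Furthermore,
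$\sigma=\Omega=0$, and the triad (\ref{triad}) is parallel along $U$, since the
expansion is isotropic. Hence Eq.~(\ref{Aplanar}) holds with $\Omega_3=0$,
$f=r/N$ and
\begin{equation}
f'=Q(r)\equiv\frac{1-3M/r}{\sqrt{1-2M/r}} .
\end{equation}
We take radial curves at fixed $t$. Since $Q\to1$ as $r\to\infty$, the boundary
term vanishes, and
\begin{equation}
\hat\alpha=\int_S^R(1-Q)\,d\phi=-\iint K\,dS,\qquad
K\,dS=-\frac{M(2-3M/r)}{r^2(1-2M/r)^{3/2}}\,dr\,d\phi .
\label{alphaMcV}
\end{equation}
The domain is $r>r(\phi)$. So Eq.~(\ref{ISOKA}) holds with the Schwarzschild
integrand for every expansion history, which enters only through the orbit
$r(\phi)$.

Let us determine this dependence. We consider a non-radial ray that attains its
smallest radius $r_0>3M$ between $S$ and $R$. Conservation of angular momentum
gives $0<\Psi<\pi$. From $d(\Psi+\phi)=(1-Q)\,d\phi$ and Eq.~(\ref{McV}), we have
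\begin{equation}
\frac{d\phi}{d\tau}=\frac{\sin\Psi}{r},\qquad
\frac{d\Psi}{d\tau}=-\frac{Q\sin\Psi}{r},\qquad
\frac{dr}{d\tau}=Hr+N\cos\Psi .
\end{equation}
As $Q>0$, the angle $\Psi$ decreases strictly with time and can be used as the
parameter. Let $V\equiv N/r$, for which $dV/dr=-Q/r^2$. Then
$\sin\Psi\,dV/d\Psi-V\cos\Psi=H$, and one more differentiation gives
\begin{equation}
\frac{d^2V}{d\Psi^2}+V=\frac{1}{\sin\Psi}\frac{dH}{d\Psi}.
\end{equation}
At the closest approach, let $\Psi=\Psi_0$ and $V=V_0$; there $dV/d\Psi=0$.
Hence
\begin{equation}
V=V_0\cos(\Psi-\Psi_0)+I(\Psi),\qquad
I(\Psi)=\int_{\Psi_0}^{\Psi}\frac{\sin(\Psi-\psi)}{\sin\psi}\,
\frac{dH}{d\psi}\,d\psi .
\label{V}
\end{equation}
Equation (\ref{alphaMcV}) becomes
\begin{equation}
\hat\alpha=\int_{\Psi_R}^{\Psi_S}{\cal G}(V)\,d\Psi,\qquad
{\cal G}\equiv\frac1Q-1 .
\label{alphaG}
\end{equation}
For $r>3M$, $Q$ increases from $0$ to $1$ while $V$ decreases. So ${\cal G}$ is
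a positive increasing function of $V$, and it does not involve $H$.

If $H$ is constant, then $I=0$, and Eq.~(\ref{alphaG}) equals
\begin{equation}
\alpha_{\rm Sch}\equiv\sum_{X=R,S}\int_0^{\xi_X}{\cal G}(V_0\cos\xi)\,d\xi,
\qquad \cos\xi_X=\frac{V_X}{V_0},\quad 0\le\xi_X<\frac\pi2 .
\end{equation}
This expression depends only on $M,r_0,r_R$ and $r_S$. Taking $H=0$ shows that
it is the exact Schwarzschild value of Eq.~(\ref{ISOKA}).

Now let $\dot H\le0$ along the ray, as the null energy condition requires in
this spacetime. Then $dH/d\Psi\ge0$. Since $|\Psi-\Psi_0|<\pi$, we have $I\ge0$
on both sides of $\Psi_0$. At an end point $X$, Eq.~(\ref{V}) gives
$\cos\xi_X\ge\cos(\Psi_X-\Psi_0)$, and so $|\Psi_X-\Psi_0|\ge\xi_X$. Therefore
the range of integration in Eq.~(\ref{alphaG}) contains that of
$\alpha_{\rm Sch}$, and on the common part the integrand is at least as large.

If $H$ is not constant along the ray, then $I>0$ at one of the end points. The
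range is then strictly larger, and so is the integral. For $\dot H\ge0$ all the
inequalities are reversed. We conclude that, \emph{for the same $M$, $r_0$,
$r_R$ and $r_S$,}
\begin{equation}
\hat\alpha\ge\alpha_{\rm Sch}\quad\mbox{if}\ \ \dot H\le0,\qquad\qquad
\hat\alpha\le\alpha_{\rm Sch}\quad\mbox{if}\ \ \dot H\ge0,
\label{compare}
\end{equation}
\emph{and in either case equality holds if and only if $H$ is constant along
the ray.}

For constant $H$ the spacetime is the Kottler one with $\Lambda=3H^2$. Thus
$\Lambda$ drops out of the comoving angle at all orders. This is in line with
its absence from the orbit equation \cite{Islam,GWW} and with the leading-order
result of \cite{Piattella}. Since $\phi_{RS}$ does not depend on the observers,
the static-observer angle of \cite{Ishihara,Takizawa} differs from
$\alpha_{\rm Sch}$ exactly by the aberration of $\Psi_R$ and $\Psi_S$.

Finally, let us give a weak-field expression for arbitrary $H(t)$. In terms of
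$N$,
\begin{equation}
\frac{\cal G}{2MV}=\frac{1+3N}{N(1+N)(3N^2-1)}=1+O(M/r).
\end{equation}
We insert Eq.~(\ref{V}) in Eq.~(\ref{alphaG}) and exchange the order of
integration. The result is
\begin{eqnarray}
\hat\alpha&=&2M\Bigl\{V_0\left[\sin(\Psi_S-\Psi_0)+\sin(\Psi_0-\Psi_R)\right]
\nonumber\\
&&\qquad-\int_{t_S}^{t_R}\dot H\;\frac{1-\cos(\Psi-\Psi_*)}{\sin\Psi}\,dt
\Bigr\}\left[1+O(M/r_0)\right],
\end{eqnarray}
where $\Psi_*=\Psi_S$ before the closest approach and $\Psi_*=\Psi_R$ after it.
Because $V>0$, the relative error is uniform in the distances and in the
expansion history.

\section{Conclusion}

We have extended the finite-distance Gauss-Bonnet formula to arbitrary rays,
observers and spacetimes. The optical metric is replaced by the connection
(\ref{D}), and the Gaussian curvature by the component ${\cal K}$ of its
curvature. The result, Eq.~(\ref{main}), contains the earlier planar formulas
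and tends to the scattering angle in the asymptotically flat limit. Without
asymptotic flatness, a convex surface supplies the reference directions, and
the mean bending along it measures quasi-local mass. In the McVittie spacetime
we found that a constant Hubble rate has no effect on the comoving angle, and
that a decreasing one increases it.

Three limitations should be kept in mind. The angle depends on the observers
and on the reference triad, as any comparison of directions at different points
must. The decay assumed for Eq.~(\ref{mainAF}) excludes outgoing gravitational
radiation, for which Eq.~(\ref{main}) should be used with a finite $C$. The
positivity statement concerns the mean over grazing rays, and not each
individual ray. Whether a similar sign holds for an average over rays of finite
length remains open.

\end{document}
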